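\documentclass[10pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage[francais,english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate,url,smfthm}

\DeclareMathOperator{\ndeg}{\widehat{\deg}_{\mathrm{n}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\OK{{\mathcal{O}_K}}
\def\SN{\mathfrak{S}_N}
\def\Id{\mathrm{Id}}
\def\olE{\overline{E}}
\def\olF{\overline{F}}
\def\olG{\overline{G}}
\def\olL{\overline{L}}
\def\olU{\overline{U}}
\def\olV{\overline{V}}
\def\olW{\overline{W}}
\def\mua{\hat{\mu}}
\def\mumax{\hat{\mu}_{\max}}

\title[The maximal slope of a tensor product]{An elementary approach to the
maximal slope \\ of tensor products in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

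\begin{document}
\def\smfbyname{}

\begin{abstract}
We give a short proof that any two non-zero hermitian vector bundles $\olE$
and $\olF$ over the ring of integers of a number field satisfy
\[\mumax(\olE\otimes\olF)=\mumax(\olE)+\mumax(\olF).\]
This equality was conjectured by Bost and recently proved by Chen and Yuan. It
contains Theorems A and B of Bost and Chen. Our argument combines Mahler's
compactness theorem with two dimension counts in tensor powers, and needs
neither arithmetic ampleness, nor invariant theory, nor Specht modules.
\end{abstract}

\begin{altabstract}
Nous donnons une preuve courte de l'additivit\'e, par produit tensoriel, de la
pente maximale des fibr\'es vectoriels hermitiens sur l'anneau des entiers
d'un corps de nombres. Conjectur\'ee par Bost et r\'ecemment d\'emontr\'ee par
Chen et Yuan, cette propri\'et\'e contient les th\'eor\`emes A et B de Bost et
Chen. L'argument repose sur le th\'eor\`eme de compacit\'e de Mahler et sur deux
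calculs de dimension dans les puissances tensorielles.
\end{altabstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} On a smooth projective curve over a field of characteristic
zero, a tensor product of semistable vector bundles is semistable. One may
deduce this from the theorem of Narasimhan and Seshadri \cite{NS}, or prove it
by geometric invariant theory, following Ramanan and Ramanathan \cite{RR}. The
subject of this note is the corresponding statement over number fields.

\subsection{} Let $K$ be a number field. A \emph{hermitian vector bundle}
$\olE$ over $\Spec\OK$ consists of a finitely generated projective
$\OK$-module $E$ and of a conjugation-invariant family of hermitian norms
$\Vert\cdot\Vert_\sigma$ on the spaces $E_\sigma:=E\otimes_{\OK,\sigma}\C$,
indexed by the embeddings $\sigma:K\hookrightarrow\C$. Its \emph{normalized
Arakelov degree} is
\[\ndeg\olE:=\frac{1}{[K:\Q]}\Big(\log\big|\det E/\OK s\big|
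-\sum_{\sigma}\log\Vert s\Vert_\sigma\Big),\]
where $s$ is any non-zero element of $\det E$. When $E\neq0$, its \emph{slope}
is $\mua(\olE):=\ndeg\olE/\rk E$, and its \emph{maximal slope} $\mumax(\olE)$
is the largest slope of a non-zero submodule with the induced norms. The
bundle is \emph{semistable} if these two numbers agree. These notions are due
to Stuhler \cite{Stuhler} and Grayson \cite{Grayson}.

In 1997, Bost asked whether $\mumax$ is additive under tensor product (see
\cite[Problems 1.3--1.5]{BC}).

\subsection{} Additivity up to an error term depending on the ranks was
obtained by Bost, Chen \cite{Chen}, Andr\'e \cite{Andre}, and Gaudron and
R\'emond \cite{GR}. Cases of low rank were treated by de Shalit and
Parzanchevski \cite{dSP}, and cases with many automorphisms by Bost (see
\cite[\S1.8]{BC}) and by Coulangeon and Nebe \cite{CN}. The main results of
Bost and Chen \cite{BC} are the following.

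\begin{theo}[Bost--Chen, Theorems A and B]\label{Thm:BC}
Let $\olE$ and $\olF$ be non-zero hermitian vector bundles over $\Spec\OK$,
and put $\ell(r):=\sum_{2\leqslant j\leqslant r}1/j$.
\begin{enumerate}[A)]
\item One has $\mumax(\olE\otimes\olF)\leqslant\mumax(\olE)+\mumax(\olF)
+\frac12\min\big(\ell(\rk E),\ell(\rk F)\big)$.
\item Every non-zero submodule $V$ of $E\otimes F$ of rank at most $4$
satisfies $\mua(\olV)\leqslant\mumax(\olE)+\mumax(\olF)$. If $\olE$ and $\olF$
are semistable and $\rk E\cdot\rk F\leqslant9$, then $\olE\otimes\olF$ is
semistable.
\end{enumerate}
\end{theo}

Both parts rest on Zhang's theorem on successive minima \cite{Zhang}. Part B
also requires Kempf's instability flags and a long discussion of cases.

Bost's question was answered in full by Chen and Yuan \cite{CY} in November
2026, in the wider setting of proper adelic curves over countable fields of
characteristic zero. They estimate the covolumes of rectangular Specht
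lattices, by means of Young's seminormal form and of the distribution of the
prefixes of a random standard tableau. Equivariant contractions then bound the
slopes of the geometrically semistable subspaces of a tensor product, and
instability filtrations give the general case.

\subsection{} We give a simpler proof of their theorem over number fields.

\begin{enonce*}{Main Theorem}
For any number field $K$ and any non-zero hermitian vector bundles $\olE$ and
$\olF$ over $\Spec\OK$,
\[\mumax(\olE\otimes\olF)=\mumax(\olE)+\mumax(\olF).\]
In particular, $\olE\otimes\olF$ is semistable whenever $\olE$ and $\olF$ are.
\end{enonce*}

Theorem \ref{Thm:BC} follows at once, without the error term in A and without
the restrictions on the ranks in B.

The proof has two steps. Call a subspace $V$ of $E\otimes F$ \emph{balanced}
if both partial traces of the orthogonal projection onto $V$ are scalar. We
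first show that a balanced subbundle satisfies
$\mua(\olV)\leqslant\mua(\olE)+\mua(\olF)$. If it did not, a step $W$ of the
Harder--Narasimhan filtration of $\olE^{\otimes N}\otimes\olF^{\otimes N}$
would contain a fixed proportion of $V^{\otimes N}$, while its rank would be an
exponentially small fraction of the total rank. But $W$ is invariant under
$\SN\times\SN$, and an invariant subspace that contains so much of
$V^{\otimes N}$ is at least a polynomially small fraction of the whole space.

In the second step we choose, among the counterexamples of minimal ranks, one
where the equality fails by the largest amount. It exists by Mahler's theorem.
Differentiating with respect to the metrics shows that its subbundles of
maximal slope are balanced, and this contradicts the first step.

Apart from the basic properties of the Arakelov degree and Mahler's theorem,
we use only that complex representations of finite groups are completely
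reducible, and that the external tensor product of two irreducible ones is
irreducible. Since it relies on compactness, the argument does not give the
theorem of \cite{CY} over general adelic curves.

\subsection{} Several ideas come from earlier work. Chen and Yuan also use
symmetric groups acting on high tensor powers, and the plan of treating
geometrically semistable subspaces first is common to \cite{RR,Chen,BC,CY}.
Balancedness is the Kempf--Ness condition \cite{KN} for the Pl\"ucker point of
$V$. The invariance of the Harder--Narasimhan filtration under automorphisms
was exploited by Bost \cite[Appendix]{Bost}, and the reduction to semistable
factors is well known (see \cite{BC,CN}). Lemma \ref{Lem:power} is an instance
of Chernoff's bound. The polynomial bound on the number of irreducible summands
of a tensor power is a familiar tool in quantum information theory (see
\cite{CM}). Maximizing over the compact space of semistable lattices, with an
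induction on the rank to exclude the boundary, is the method of Shapira and
Weiss \cite{SW} and of Regev and Stephens-Davidowitz \cite{RS}. What is new
here, to our knowledge, is the comparison of dimensions in Theorem
\ref{Thm:balanced}, which replaces the covolume estimates of \cite{CY}, and the
use of an extremal counterexample in place of instability filtrations.

Section 2 collects standard facts about slopes. Sections 3 and 4 contain the
two dimension counts. In Section 5 we prove the Main Theorem, and extend it to
the hermitian vector bundles over $\overline{\Q}$ considered in \cite{BC}.

\section{Hermitian vector bundles over $\Spec\OK$}

The field $K$ is fixed from now on. A \emph{subbundle} of $\olG$ is a saturated
submodule with the induced norms, and quotients carry the quotient norms.
Subbundles correspond to subspaces of $G\otimes_\OK K$, and their sums and
intersections are defined through this correspondence.

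\subsection{Arakelov degree and slopes}
We use the following classical properties (see
\cite{Stuhler,Grayson} and \cite[Appendix]{Bost}).
\begin{enumerate}[(a)]
\item For a subbundle $G'$ of $G$, one has
$\ndeg\olG=\ndeg\overline{G'}+\ndeg\overline{G/G'}$. Moreover
$\mua(\olE\otimes\olF)=\mua(\olE)+\mua(\olF)$.
\item If $\olE$ and $\olF$ have the same rank, and some injective morphism
$E\to F$ has norm $\leqslant1$ at every $\sigma$, then
$\ndeg\olE\leqslant\ndeg\olF$. In particular, $\mumax$ may be computed with
subbundles only.
\item For any $c\in\R$, only finitely many subbundles of $\olG$ have degree
$\geqslant c$.
\item Multiplying all norms by $\exp(c)$ subtracts $c$ from all slopes. Hence,
by (b), changing the norms by factors between $\exp(-\varepsilon)$ and
$\exp(\varepsilon)$ changes all slopes by at most $\varepsilon$. In
particular, $\mumax$ depends continuously on the norms.
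\end{enumerate}
For two subbundles $U$ and $W$ of $\olG$, apply (b) to the morphism
$U/(U\cap W)\to(U+W)/W$. This gives
\begin{equation}\label{Equ:super}
\ndeg\olU+\ndeg\olW\leqslant\ndeg\overline{U\cap W}+\ndeg\overline{U+W}.
\end{equation}
Equivalently, the degree of $U$ is at most the sum of the degrees of the
subbundles $U\cap W$ of $W$ and $(U+W)/W$ of $G/W$. Therefore, when
$0\neq W\neq G$,
\begin{equation}\label{Equ:devissage}
\mumax(\olG)\leqslant\max\big(\mumax(\olW),\mumax(\overline{G/W})\big).
\end{equation}

\subsection{Harder--Narasimhan filtration}
The next lemma constructs the step of index $t$ of this filtration, with the
properties that we need.

\begin{lemm}\label{Lem:HN}
Let $\olG$ be a hermitian vector bundle and let $t\in\R$. For any subbundle
$U$, put $\varphi(U):=\ndeg\olU-t\rk U$. There is a subbundle $W$, invariant
under all isometric automorphisms of $\olG$, such that $\varphi(W)\geqslant0$
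and
\[\varphi(U\cap W)\geqslant\varphi(U)\quad\text{for every subbundle }U.\]
\end{lemm}
\begin{proof}
By (c), the function $\varphi$ attains its maximum, which is at least
$\varphi(0)=0$. Let $W$ be a maximizer of largest rank. By \eqref{Equ:super},
\[\varphi(U\cap W)-\varphi(U)\geqslant\varphi(W)-\varphi(U+W)\geqslant0\]
for every $U$. If $U$ is also a maximizer, both inequalities are equalities.
Then $U+W$ is a maximizer, so $U\subset W$. Thus $W$ is the largest maximizer,
and is invariant.
\end{proof}

\subsection{Compactness}
We use Mahler's theorem in this form (see \cite[Chapter V]{Cassels}): \emph{a
sequence of euclidean lattices of fixed rank and fixed covolume, whose non-zero
vectors all have norm $\geqslant1$, has a subsequence admitting $\Z$-bases
whose Gram matrices converge to a positive definite matrix.}

\begin{lemm}\label{Lem:compact}
Let $(\olE_k)$ be a sequence of semistable hermitian vector bundles of rank $m$
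and slope $0$. After passing to a subsequence, the modules $E_k$ can be
identified with a single $\OK$-module $E$, in such a way that their hermitian
structures converge to a hermitian structure on $E$.
\end{lemm}
\begin{proof}
Make $E_k\otimes_\Z\C=\bigoplus_\sigma E_{k,\sigma}$ an orthogonal sum. Then
$E_k$ is a euclidean lattice of rank $m[K:\Q]$. Its covolume is
\[|D_K|^{m/2}\exp\big(-[K:\Q]\ndeg\olE_k\big)=|D_K|^{m/2},\]
where $D_K$ is the discriminant of $K$. For $0\neq x\in E_k$, semistability
applied to $\OK x$ gives $\prod_\sigma\Vert x\Vert_\sigma\geqslant1$, so
$\Vert x\Vert\geqslant1$. By Mahler's theorem, we may identify all the $E_k$
with $\Z^{m[K:\Q]}$ so that their scalar products converge to a positive
definite one.

Multiplication by $a\in\OK$ has operator norm $\max_\sigma|\sigma(a)|$ on each
$E_k$. It is therefore given by a bounded sequence of integral matrices.
Extracting again, we make this sequence constant for all $a$ in a $\Z$-basis of
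$\OK$. The $E_k$ are now the same $\OK$-module $E$, and we conclude by
restricting the scalar products to the subspaces $E_\sigma$ of $E\otimes_\Z\C$.
\end{proof}

\section{Subbundles of a tensor power}

The first count shows that a subbundle of large slope in a tensor power has
small rank. Let $\olG$ be a hermitian vector bundle of rank $g\geqslant1$.
Choose any complete flag of subbundles of $\olG$. Let $\olL_1,\ldots,\olL_g$ be
its subquotients, and put $d_i:=\ndeg\olL_i$, so that $\sum_id_i=\ndeg\olG$.

\begin{lemm}\label{Lem:power}
For any integer $N\geqslant1$, any real $s\geqslant0$ and any non-zero
subbundle $W$ of $\olG^{\otimes N}$,
\[\rk W\cdot\exp\big(s\,\mua(\olW)\big)\leqslant
\Big(\sum_{i=1}^g\exp(sd_i)\Big)^N.\]
\end{lemm}
\begin{proof}
Order the words $w=(i_1,\ldots,i_N)\in\{1,\ldots,g\}^N$ lexicographically. We
obtain a complete flag of $\olG^{\otimes N}$ whose subquotients are the line
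bundles $\olL_w:=\olL_{i_1}\otimes\cdots\otimes\olL_{i_N}$, of degrees
$d_w:=d_{i_1}+\cdots+d_{i_N}$. Intersect this flag with $W$. The subquotient of
index $w$ injects into $L_w$ with norms $\leqslant1$, and it is non-zero for
$w$ in a set $I$ of cardinality $\rk W$. By (a) and (b),
$\ndeg\olW\leqslant\sum_{w\in I}d_w$. The exponential being convex,
\[\rk W\cdot\exp\big(s\,\mua(\olW)\big)\leqslant\sum_{w\in I}\exp(sd_w)
\leqslant\sum_{w}\exp(sd_w)=\Big(\sum_{i=1}^g\exp(sd_i)\Big)^N.\qedhere\]
\end{proof}

\section{Balanced subspaces}

In this section, $E$ and $F$ are complex hermitian spaces of positive
dimensions $m$ and $n$. We write $P_U$ for the orthogonal projection onto a
subspace $U$.

\subsection{Partial traces}
Let $V$ be a subspace of $E\otimes F$ of dimension $r\geqslant1$. Define
self-adjoint operators $\rho\in\End(E)$ and $\rho'\in\End(F)$ by
\begin{equation}\label{Equ:rho}
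\tr(\rho A)=\frac1r\tr\big(P_V(A\otimes\Id)\big),\qquad
\tr(\rho'B)=\frac1r\tr\big(P_V(\Id\otimes B)\big)
\end{equation}
for all $A\in\End(E)$ and $B\in\End(F)$.

\begin{defi}
The subspace $V$ is \emph{balanced} if $\rho=\Id/m$ and $\rho'=\Id/n$.
\end{defi}

\subsection{Invariant subspaces of tensor powers}
The group $\SN\times\SN$ acts unitarily on
$(E\otimes F)^{\otimes N}=E^{\otimes N}\otimes F^{\otimes N}$, by permuting the
factors $E$ and the factors $F$ independently. The second count reads as
follows.

\begin{prop}\label{Pro:invariant}
If $V$ is balanced, every $\SN\times\SN$-invariant subspace $W$ of
$(E\otimes F)^{\otimes N}$ satisfies
\[\frac{\dim(V^{\otimes N}\cap W)}{r^N}\leqslant
(N+1)^{m^2+n^2}\Big(\frac{\dim W}{(mn)^N}\Big)^{1/2}.\]
\end{prop}
\begin{proof}
For a subspace $U$ of $(E\otimes F)^{\otimes N}$, put
$\omega(U):=r^{-N}\tr(P_V^{\otimes N}P_U)$. The function $\omega$ is
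non-negative and additive on orthogonal sums, hence increasing. The left-hand
side of the desired inequality equals $\omega(V^{\otimes N}\cap W)$, so it
suffices to bound $\omega(W)$.

As $V$ is balanced, one has
$r^{-N}\tr\big(P_V^{\otimes N}(T\otimes\Id)\big)=m^{-N}\tr T$ for
$T=T_1\otimes\cdots\otimes T_N$ with $T_i\in\End(E)$, and by linearity for all
$T\in\End(E^{\otimes N})$. Thus $\omega(X\otimes F^{\otimes N})=m^{-N}\dim X$
for every subspace $X$ of $E^{\otimes N}$. Likewise
$\omega(E^{\otimes N}\otimes Y)=n^{-N}\dim Y$ for every subspace $Y$ of
$F^{\otimes N}$. Consequently
\begin{equation}\label{Equ:product}
\omega(X\otimes Y)\leqslant\min\Big(\frac{\dim X}{m^N},\frac{\dim Y}{n^N}\Big)
\leqslant\Big(\frac{\dim(X\otimes Y)}{(mn)^N}\Big)^{1/2}.
\end{equation}

Write $E^{\otimes N}=\bigoplus_iX_i$ and $F^{\otimes N}=\bigoplus_jY_j$ as
orthogonal sums of irreducible representations of $\SN$. The projections
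$P_{X_i}$ are linearly independent and commute with $\SN$. They are therefore
independent symmetric tensors in $\End(E)^{\otimes N}$, and their number is at
most $\binom{N+m^2-1}{N}\leqslant(N+1)^{m^2}$. In the same way, there are at
most $(N+1)^{n^2}$ summands $Y_j$.

Let $J$ be the set of pairs $(i,j)$ such that $X_i\otimes Y_j$ is not
orthogonal to $W$. Then $W\subset\bigoplus_{(i,j)\in J}X_i\otimes Y_j$. For
$(i,j)\in J$, the orthogonal projection $W\to X_i\otimes Y_j$ is non-zero and
equivariant, and its target is an irreducible representation of
$\SN\times\SN$. So it is surjective, and
$\dim(X_i\otimes Y_j)\leqslant\dim W$. By \eqref{Equ:product},
\[\omega(W)\leqslant\sum_{(i,j)\in J}\omega(X_i\otimes Y_j)\leqslant
(N+1)^{m^2+n^2}\Big(\frac{\dim W}{(mn)^N}\Big)^{1/2}.\qedhere\]
\end{proof}

\section{Application to maximal slopes}

\subsection{The slope of a balanced subbundle}
We now compare the two counts. No semistability assumption on $\olE$ and $\olF$
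is needed at this stage.

\begin{theo}\label{Thm:balanced}
Let $\olE$ and $\olF$ be hermitian vector bundles over $\Spec\OK$, and let $V$
be a non-zero subbundle of $\olE\otimes\olF$. If $V_\sigma$ is balanced in
$E_\sigma\otimes F_\sigma$ for some embedding $\sigma$, then
\[\mua(\olV)\leqslant\mua(\olE)+\mua(\olF).\]
\end{theo}
\begin{proof}
Let $m$, $n$ and $r$ be the ranks of $E$, $F$ and $V$. Put
$\olG:=\olE\otimes\olF$ and $g:=mn$. After multiplying the norms of $\olE$ by a
constant, we may assume that $\mua(\olG)=0$. Suppose that
$\mua(\olV)=2\delta>0$.

Choose $d_1,\ldots,d_g$ as in Section 3, and put $C:=\log\sum_i\exp(d_i)$. By
Lemma \ref{Lem:power} with $s=1$, every non-zero subbundle of
$\olG^{\otimes N}$ has slope at most $NC$. In particular $C\geqslant2\delta>0$.
Since $\sum_id_i=0$, the function
\[s\longmapsto\exp(-s\delta)\cdot\frac1g\sum_{i=1}^g\exp(sd_i)\]
has value $1$ and derivative $-\delta$ at $0$. We fix $s>0$ at which it takes a
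value $\theta<1$. The numbers $\delta$, $C$ and $\theta$ do not depend on $N$.

Apply Lemma \ref{Lem:HN} to $\olG^{\otimes N}$ with $t=N\delta$, and let $W$ be
the resulting subbundle. The subbundle $V^{\otimes N}$ has rank $r^N$ and slope
$2N\delta$, so
\[N\delta\,r^N=\varphi(V^{\otimes N})\leqslant\varphi(V^{\otimes N}\cap W)
\leqslant NC\rk(V^{\otimes N}\cap W).\]
In particular $W\neq0$. As $\varphi(W)\geqslant0$, we have
$\mua(\olW)\geqslant N\delta$, and Lemma \ref{Lem:power} gives
\[\rk W\leqslant(g\theta)^N.\]
Finally, $\SN\times\SN$ acts on
$\olG^{\otimes N}=\olE^{\otimes N}\otimes\olF^{\otimes N}$ by isometric
automorphisms, and hence preserves $W$. Proposition \ref{Pro:invariant},
applied to $V_\sigma$ and $W_\sigma$, yields
\[0<\frac{\delta}{C}\leqslant\frac{\rk(V^{\otimes N}\cap W)}{r^N}
\leqslant(N+1)^{m^2+n^2}\,\theta^{N/2}.\]
This is impossible for large $N$.
\end{proof}

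\subsection{Proof of the Main Theorem}
Put
\[\Delta(\olE,\olF):=\mumax(\olE\otimes\olF)-\mumax(\olE)-\mumax(\olF).\]
Tensoring two subbundles of maximal slope shows that $\Delta\geqslant0$. By
(d), $\Delta$ is continuous in the norms of $\olE$ and $\olF$, and does not
change when either family of norms is multiplied by a constant.

Assume that $\Delta$ takes a positive value, and choose ranks $(m,n)$ for which
this happens, with $m+n$ minimal. By a \emph{counterexample} we mean a pair
$(\olE,\olF)$ of ranks $(m,n)$ with $\Delta(\olE,\olF)>0$.

\medskip\noindent{\bf 1.} \emph{In every counterexample, $\olE$ and $\olF$ are
semistable.}

Suppose that $\olE$, say, is not semistable. Let $E'$ be a subbundle of slope
$\mumax(\olE)$, so that $0\neq E'\neq E$. Clearly
$\mumax(\overline{E'})=\mumax(\olE)$. Every subbundle $E''\supsetneq E'$
satisfies
\[\ndeg\overline{E''/E'}=\ndeg\overline{E''}-\mumax(\olE)\rk E'
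\leqslant\mumax(\olE)\rk(E''/E'),\]
so $\mumax(\overline{E/E'})\leqslant\mumax(\olE)$. By the minimality of $m+n$,
both $\overline{E'}\otimes\olF$ and $\overline{E/E'}\otimes\olF$ have maximal
slope at most $\mumax(\olE)+\mumax(\olF)$. They are a subbundle of
$\olE\otimes\olF$ and the corresponding quotient. Hence \eqref{Equ:devissage}
gives $\Delta(\olE,\olF)\leqslant0$, a contradiction.

\medskip\noindent{\bf 2.} \emph{Some counterexample maximizes $\Delta$.}

Take a sequence of counterexamples along which $\Delta$ tends to its supremum
over all pairs of ranks $(m,n)$, a priori in $]0,+\infty]$. Rescale the norms
so that all these bundles have slope $0$. They are semistable by {\bf 1}, so
Lemma \ref{Lem:compact} provides a subsequence along which both factors
converge. By continuity, $\Delta$ attains its supremum at the limit, which we
denote by $(\olE,\olF)$.

Let $V$ be a subbundle of maximal slope of $\olE\otimes\olF$. By {\bf 1},
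\begin{equation}\label{Equ:excess}
\mua(\olV)-\mua(\olE)-\mua(\olF)=\Delta(\olE,\olF)>0.
\end{equation}

\medskip\noindent{\bf 3.} \emph{The subspaces $V_\sigma$ are balanced.}

Let $\rho_\sigma\in\End(E_\sigma)$ be attached to $V_\sigma$ by
\eqref{Equ:rho}, and put $A_\sigma:=\rho_\sigma-\Id/m$. These operators are
self-adjoint. They are compatible with complex conjugation, because $V$ is
defined over $K$. For real $t$ close to $0$, the scalar products
$\langle(\Id+tA_\sigma)x,y\rangle_\sigma$ thus define a hermitian vector bundle
$\olE(t)$ with underlying module $E$. Let $\olV(t)$ denote $V$ with the norms
induced by $\olE(t)\otimes\olF$, and set
\[\psi(t):=\mua(\olV(t))-\mua(\olE(t))-\mua(\olF).\]
By continuity, $(\olE(t),\olF)$ is still a counterexample for small $t$. So
$\olE(t)$ is semistable by {\bf 1}, and
\[\psi(t)\leqslant\Delta(\olE(t),\olF)\leqslant\Delta(\olE,\olF)=\psi(0).\]
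It follows that $\psi'(0)=0$.

On the other hand, when we pass from $0$ to $t$, the Gram determinant of a
basis of $V_\sigma$ is multiplied by
\[1+t\tr\big(P_{V_\sigma}(A_\sigma\otimes\Id)\big)+O(t^2)
=1+t\rk V\cdot\tr(\rho_\sigma A_\sigma)+O(t^2),\]
and that of a basis of $E_\sigma$ by $1+t\tr A_\sigma+O(t^2)$. Therefore
\[\psi'(0)=-\frac{1}{2[K:\Q]}\sum_\sigma
\Big(\tr(\rho_\sigma A_\sigma)-\frac{\tr A_\sigma}{m}\Big)
=-\frac{1}{2[K:\Q]}\sum_\sigma\tr(A_\sigma^2).\]
Thus $A_\sigma=0$, that is, $\rho_\sigma=\Id/m$, for every $\sigma$. Exchanging
the roles of $\olE$ and $\olF$ gives $\rho'_\sigma=\Id/n$.

\medskip
Theorem \ref{Thm:balanced} now contradicts \eqref{Equ:excess}. Hence
$\Delta=0$ identically. If $\olE$ and $\olF$ are semistable, this means that
$\mumax(\olE\otimes\olF)=\mua(\olE)+\mua(\olF)=\mua(\olE\otimes\olF)$. \qed

\subsection{Hermitian vector bundles over $\overline{\Q}$}
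In the body of \cite{BC}, Theorem \ref{Thm:BC} is stated for slightly more
general objects. Each is given by a vector space $E$ over a number field $K$
and, for every place $v$, a Galois-invariant norm on $E\otimes_K\C_v$. This
norm is hermitian if $v$ is infinite and ultrametric if $v$ is finite. Outside
a finite set $S$ of places, it is the sup norm in a fixed basis. All subspaces
of $E\otimes_K\overline{\Q}$ are allowed as subbundles. At finite places,
tensor products carry the operator norm, which for two sup norms is the sup
norm in the product basis.

\begin{coro}
The Main Theorem holds for hermitian vector bundles over $\overline{\Q}$.
\end{coro}
\begin{proof}
The inequality $\geqslant$ is clear as before. For the other one, we use the
approximation suggested in \cite[Remark 2.1]{BC}. Fix a non-zero subspace $V$
of $(E\otimes F)_{\overline{\Q}}$, a set $S$ suitable for both $E$ and $F$, and
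$\varepsilon>0$.

An ultrametric norm on a finite dimensional $\C_v$-vector space has almost
orthogonal bases. Moreover $|\C_v^\times|$ is dense in $\R_{>0}$, and
$\overline{\Q}$ is dense in $\C_v$. So at each finite $v\in S$, the norms of
$E$ and $F$ agree, up to factors between $\exp(-\varepsilon)$ and
$\exp(\varepsilon)$, with the sup norms in bases defined over $\overline{\Q}$.
Let $K'/K$ be a finite Galois extension over which $V$ and these bases are
defined. Their conjugates provide such bases at all places of $K'$ above the
finite places of $S$. Replacing the norms at those places by the sup norms, we
obtain hermitian vector bundles over $\Spec\mathcal{O}_{K'}$.

This replacement changes the slopes of subspaces of $E_{K'}$ and of $F_{K'}$ by
at most $|S|\varepsilon$, and the slope of $V$ by at most $2|S|\varepsilon$.
The Main Theorem over $K'$ therefore gives
\[\mua(\olV)\leqslant\mumax(\olE)+\mumax(\olF)+4|S|\varepsilon,\]
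and we let $\varepsilon$ tend to $0$.
\end{proof}

\backmatter

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{On nef and semistable hermitian lattices, and
their behaviour under tensor product}, Tohoku Math. J. \textbf{63} (2011),
629--649.

\bibitem{Bost} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es
ab\'eliennes sur les corps de nombres (d'apr\`es D. Masser et G. W\"ustholz)},
S\'eminaire Bourbaki, Exp. 795, Ast\'erisque \textbf{237} (1996), 115--161.

\bibitem{BC} J.-B. Bost and H. Chen, \emph{Concerning the semistability of
tensor products in Arakelov geometry}, J. Math. Pures Appl. \textbf{99} (2013),
436--488; arXiv:1203.0216.

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of
numbers}, Classics in Mathematics, Springer, 1997.

\bibitem{Chen} H. Chen, \emph{Maximal slope of tensor product of Hermitian
vector bundles}, J. Algebraic Geom. \textbf{18} (2009), 575--603.

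\bibitem{CY} H. Chen and Y. Yuan, \emph{On the tensor product of semistable
Hermitian adelic vector bundles over an adelic curve}, arXiv:2611.28474 (2026).

\bibitem{CM} M. Christandl and G. Mitchison, \emph{The spectra of quantum
states and the Kronecker coefficients of the symmetric group}, Comm. Math.
Phys. \textbf{261} (2006), 789--797.

\bibitem{CN} R. Coulangeon and G. Nebe, \emph{Slopes of Euclidean lattices,
tensor product and group actions}, Israel J. Math. \textbf{235} (2020), 39--61.

\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Minima, pentes et alg\`ebre
tensorielle}, Israel J. Math. \textbf{195} (2013), 565--591.

\bibitem{Grayson} D. Grayson, \emph{Reduction theory using semistability},
Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in
representation spaces}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes
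in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary
vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965),
540--567.

\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the
instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{RS} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski
theorem}, Ann. of Math. \textbf{199} (2024), 1--49.

\bibitem{dSP} E. de Shalit and O. Parzanchevski, \emph{On tensor products of
semistable lattices}, arXiv:1211.3454.

\bibitem{SW} U. Shapira and B. Weiss, \emph{Stable lattices and the diagonal
group}, J. Eur. Math. Soc. \textbf{18} (2016), 1753--1767.

\bibitem{Stuhler} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie
quadratischer Formen}, Arch. Math. \textbf{27} (1976), 604--610.

\bibitem{Zhang} S. Zhang, \emph{Positive line bundles on arithmetic varieties},
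J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
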